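\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\HH}{\mathbb H}
\newcommand{\Pro}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\Delta}
\newcommand{\w}{\omega}
\newcommand{\Sev}{\mathrm{Sev}}
\newcommand{\Tr}{\mathrm{Trop}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Fl}{\mathrm{Flows}}

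\begin{document}
\title{Tropical Severi varieties without patchworking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J.~J.~Yang's rank bound for points of a tropical Severi variety, and of Yang's weight formula for subdivisions without non-primitive parallelograms. The rank bound follows by counting flows on a graph. For the weight formula we parameterize the Severi variety near infinity by a coset in an algebraic torus. No patchworking or correspondence theorem is used. The same proof computes the flat limit of the Severi variety when non-primitive parallelograms are present. In that case the published weight formula is false; we give a counterexample and a corrected formula.
\end{abstract}
\maketitle

\section{Introduction}

Tropicalization replaces a subvariety of a torus by a weighted fan which records its initial degenerations. Mikhalkin \cite{Mik} applied it to individual curves in order to count nodal curves on toric surfaces. Yang \cite{Yang} applied it to the space of all such curves and described the result through subdivisions of polygons. In this paper we give a direct proof of that description.

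Let $\D$ be a lattice polygon, $\Pro_\D$ the projective space of Laurent polynomials supported on $\D$, and $\T_\D$ its open torus. The Severi variety $\Sev=\Sev(\D,\delta)\subset\Pro_\D$ is the closure of the set of curves on the toric surface $X_\D$, irreducible or not, whose only singularities are $\delta$ nodes. As in \cite{Yang}, we assume that $\delta\le|\mathrm{Int}(\D)\cap\Z^2|$ and that $\Sev\cap\T_\D$ is dense in $\Sev$. The dimension of $\Sev$ is
\[ r=|\D\cap\Z^2|-1-\delta. \]
A function $\w$ on $\D\cap\Z^2$ defines a subdivision $\D_\w$ of $\D$ and an integer $\rank(\w)$ (\S\ref{sec:sub}). A subdivision is \emph{nodal} if its cells are triangles and parallelograms, and \emph{simple} if all lattice points of $\partial\D$ are vertices.

\begin{thm}[{\cite[Theorem 1.1]{Yang}}]\label{thm:A}
An integral point $\w$ of $\Tr(\Sev)$ has $\rank(\w)\le r$. If equality holds, then $\D_\w$ is simple and nodal.
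\end{thm}

To a simple nodal subdivision Yang attaches an explicit space of polynomials $\V$ (Definition \ref{def:V}). We write $l(\V)$ for its number of components, and put
\[ N=\widetilde{\prod}\,\mathrm{length}(\mathrm{Edges}). \]
This is the product of the lattice lengths of the edges, with one factor for each class of the equivalence relation generated by being opposite sides of a parallelogram. A parallelogram is \emph{primitive} if the primitive vectors along its sides generate $\Z^2$. The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.2]{Yang}}]\label{thm:B}
Let $\w$ be an integral point of $\Tr(\Sev)$ of rank $r$ such that all parallelograms of $\D_\w$ are primitive. Then the initial scheme $\ini_\w\Sev$ has support $\V$, the point $\w$ is regular, and its weight is
\[ \boldsymbol m(\w)=l(\V)\cdot N. \]
\end{thm}

We deduce it from a statement with no condition on the parallelograms.

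\begin{thm}\label{thm:C}
Let $\nu$ be an integral concave function such that $\D_\nu$ is simple, nodal and of rank $r$. Let $U\subset\Pro_\D$ be the open set where the coefficients at the vertices of $\D_\nu$ are nonzero. In $U$, the flat limit of $t^{-\nu}\Sev$ as $t\to\infty$ has support $\V$, and it has multiplicity $N$ along every component of $\V$.
\end{thm}

Theorem 1.3 of \cite{Yang} asserts that $\boldsymbol m(\w)=l(\V)N$ at every regular point of rank $r$, whatever the parallelograms. \emph{This assertion is false.} Example \ref{eg:counter} gives two such points, for plane octics with $20$ nodes, which have the same subdivision and different weights. The correct statement is Corollary \ref{cor:sum}: the number $l(\V)N$ is a weighted sum over the points of $\Tr(\Sev)$ that define a given general tropical curve.

The proofs in \cite{Yang} rest on Shustin's characterization of tropical limits of nodal curves, his patchworking theorem and two of his enumerations \cite{Shu}. The weight appears there as a quotient of two counts. Other routes to such counts use logarithmic deformation theory \cite{NS,Nis} or toric stacks \cite{Tyo}. Our proof needs only standard facts on stable curves and the inverse function theorem. It has two steps.
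\begin{enumerate}
\item A deformation of a tropical curve is determined by the moments of its edges, and these form a flow on a graph. The flows have dimension at most $r$. This gives the rank bound and also the structure in the case of equality.
\item Pairs of pants mapped to $(\C^*)^2$ glue together exactly when a perturbed binomial system holds, and one change of variables removes the perturbation. The number $N$ is the degree of the map that forgets the gluing parameters.
\end{enumerate}

Several ingredients are known. We tropicalize through stable reduction as Tyomkin does \cite{Tyo}, and our covering of degree $N$ corresponds to his stacky reductions and to Shustin's deformation patterns. The closest predecessor of step (2) is Lang's proof of Mikhalkin's approximation theorem \cite{Lang}, which integrates normalized differentials on glued pairs of pants. Lang uses Fenchel--Nielsen coordinates to prove existence; holomorphic coordinates let us find all lifts and count them. The relation among moments is the tropical Menelaus theorem (see \cite{Blo}), and deformations of tropical curves are related to graph homology in \cite{SS,MB}. Lemma \ref{lem:triangle} is essentially known from circulant determinants and dimers \cite{LWW,KO,KOS}; we include a proof. That $\Tr(\Sev)$ is not a subfan of the secondary fan was found by Katz \cite{Katz}; see also \cite{Yang2}.

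\section{Preliminaries}

We write $T=(\C^*)^2$, and $s^m=(s^{m^1},s^{m^2})\in T$ for $m=(m^1,m^2)\in\Z^2$. Let $b=|\partial\D\cap\Z^2|$. By the genus formula, a nodal curve with Newton polygon $\D$, whose components have geometric genera $g_i$, has exactly $\delta$ nodes if and only if
\begin{equation}\label{eq:genus}
r=b+\sum_i(g_i-1).
\end{equation}

\subsection{Initial schemes}\label{sec:initial}
Let $\K$ be the field of Puiseux series convergent near $t=\infty$, and let $\Val$ be the top exponent. We regard $\K$-points as arcs. Replacing $t$ by a power rescales valuations and changes no initial scheme, so we treat rational exponents as integers when convenient. Functions on $\D\cap\Z^2$ are taken modulo constants.

For integral $\w$, let $\X_\w\subset\Pro_\D\times\C$ be the closure of
\[ \{(t^{-\w}f,\,1/t): f\in\Sev,\ t\in\C^*\}. \]
Its scheme-theoretic fibre over $0$ is the \emph{flat limit} of $t^{-\w}\Sev$, and the part of this fibre in $\T_\D$ is $\ini_\w\Sev$. We use the following standard facts \cite[Chapter 3]{MS}. The set $\Tr(\Sev)$ is a rational fan of pure dimension $r$, whose rational points are the $\w$ with $\ini_\w\Sev\neq\emptyset$. Such a point is \emph{regular}, meaning that the fan is a linear space near it, exactly when $\ini_\w\Sev$ is supported on finitely many translates of one subtorus. Its \emph{weight} $\boldsymbol m(\w)$ is the sum of their multiplicities.

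Since nodal curves are dense in $\Sev$, the curve selection lemma gives:
\begin{itemize}
\item[(S)] Every local branch of $\X_\w$ at a point $(c,0)$ contains an arc $(t^{-\w}f(t),1/t)$ through that point, with $f$ a $\delta$-nodal curve over $\K$. The arc can be chosen not to lie in a given proper analytic subset of the branch.
\end{itemize}

\subsection{Subdivisions and rank}\label{sec:sub}
The cells of $\D_\w$ are the domains of linearity of the concave hull of $\w$. We call $\w$ \emph{concave} if it agrees with its concave hull. The subdivision is dual to the tropical curve $\tau_\w$, the corner locus of $p\mapsto\max_a(a\cdot p+\w(a))$. The weight of an edge of $\tau_\w$ is the lattice length of the dual edge. For a polynomial $f$ over $\K$ we apply these notions to the valuations of its coefficients, and write $\D_f$ and $\tau_f$.

Let $L$ be the space of continuous functions on $\D$ which are affine on each cell, modulo constants. The concave functions inducing $\D_\w$ form an open cone in $L$, and $\rank(\w)=\dim L$. Taking minus the gradient on each cell gives a second description of $L$. It is the space of families $(\xi_p)$ of vectors in $\R^2$, indexed by the vertices of $\tau_\w$, such that $\xi_p-\xi_{p'}$ is parallel to $pp'$ for every bounded edge $pp'$.

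\subsection{Parameterized tropical curves}\label{sec:param}
We recall the construction of \cite[\S2]{Tyo}. Let $C$ be a smooth projective curve over $\K$, possibly disconnected. Let $\phi:C\setminus D\to T$ be nonconstant on each component, where $D$ is the set of zeros and poles of the coordinates of $\phi$. Let $f$ be the equation of the image cycle.

A rational component with two punctures is mapped by $s\mapsto z(t)s^m$. We represent it by a \emph{line}, that is, an edge without vertices, of slope $\pm m$ and passing through $\Val\,z$. The other components of $(C,D)$ have a stable model over a disc centred at $t=\infty$. Its dual graph has a vertex $v$ for each component $C_v$ of the central fibre, a bounded edge for each node and a leg for each marked point. Let $\Gamma$ be this graph together with the lines.

The coordinates of $\phi$ have their zeros and poles on the central fibre and on $D$. So there is $h(v)\in\Z^2$ such that $t^{-h(v)}\phi$ extends over the non-special points of $C_v$, where it restricts to a map $\phi_v$ to $T$. Near a special point $e$ of $C_v$, with local coordinate $s$, we have
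\begin{equation}\label{eq:normal}
\phi=t^{h(v)}s^{-m_{v,e}}\,u,
\end{equation}
where $m_{v,e}\in\Z^2$ and $u$ is a holomorphic map from the total space to $T$. At a node $ss'=t^{-\ell_e}$ joining $C_v$ to $C_{v'}$ this gives
\[ m_{v',e}=-m_{v,e},\qquad h(v')-h(v)=\ell_e\,m_{v,e}. \]
We obtain a piecewise linear map $h:\Gamma\to\R^2$ with slopes $m_{v,e}$. It is \emph{balanced}, that is, $\sum_e m_{v,e}=0$, because principal divisors on $C_v$ have degree zero. The \emph{weight} $n_e$ of an edge is the lattice length of its slope. An edge of slope zero is \emph{contracted}; such an edge is bounded.

For rational $p$, the curve $t^{-p}\phi(C\setminus D)$ converges to the divisor in $T$ of the initial form $\ini_pf$. Substituting $t^{-\kappa}s$ for $s$ in \eqref{eq:normal}, where $p=h(v)+\kappa m_{v,e}$, we can read off this limit:
\begin{itemize}
\item[(L)] The divisor of $\ini_pf$ is the sum of the image cycles of the maps $\phi_v$ with $h(v)=p$, and of the maps $s\mapsto u(0)s^{-m_{v,e}}$ for the non-contracted edges whose interior passes through $p$. Lines contribute in the same way.
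\end{itemize}
Indeed, the rest of the curve leaves every compact subset of $T$. In particular $h(\Gamma)=\tau_f$, and the weights of $\tau_f$ are the sums of the weights above them. So if $f$ has Newton polygon $\D$, the weights of the ends of $\Gamma$ add up to $b$.

If $\D_\w$ is simple and nodal, we can separate the two branches at each four-valent vertex, or \emph{crossing}, of $\tau_\w$. The result is a balanced trivalent graph, possibly with lines, which we call the \emph{resolution} of $\tau_\w$. Its edges correspond to the classes of edges in the definition of $N$, and its unbounded edges have weight one. Hence $N$ is the product of the weights $n_e$ of its bounded edges.

\subsection{Moments and flows}
A \emph{flow} on $\Gamma$ assigns a real number to each oriented edge, changing sign with the orientation, so that the outgoing numbers at each vertex add up to zero. Every component $\Gamma_i$ has an end, so
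\begin{equation}\label{eq:flows}
\dim\Fl(\Gamma)=\#\text{edges}-\#\text{vertices}=\#\text{ends}+\sum_i\bigl(b_1(\Gamma_i)-1\bigr).
\end{equation}
Let $h:\Gamma\to\R^2$ be balanced with image $\tau_\w$, and let $\xi\in L$. For $p$ inside an edge of $\tau_\w$, let $\xi_p$ be the value of $\xi$ at an endpoint. It is well defined modulo the direction of that edge. The \emph{moment} of an oriented edge $e$ of $\Gamma$ with slope $m$ is
\[ \mu_e(\xi)=\det(\xi_p,m),\qquad p\in h(e). \]
By the second description of $L$, it does not depend on $p$.

\begin{lem}\label{lem:moment}
The moments define an injective linear map $\mu:L\to\Fl(\Gamma)$.
\end{lem}
\begin{proof}
At a vertex $v$ we have $\sum_e\det(\xi_{h(v)},m_{v,e})=0$ by balancing. Each vertex $p$ of $\tau_\w$ lies on the images of two non-parallel edges, and their moments determine $\xi_p$.
\end{proof}

\begin{prop}\label{prop:rank}
Let $f$ be a $\delta$-nodal curve over $\K$ with Newton polygon $\D$, and let $(\Gamma,h)$ be obtained from its normalization. Then $\D_f$ has rank at most $r$. If the rank is $r$, then $\D_f$ is simple and nodal, $(\Gamma,h)$ is the resolution of $\tau_f$, and each $C_v$ is a sphere with three special points.
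\end{prop}
\begin{proof}
There are at most $b$ ends, and $b_1(\Gamma_i)\le g_i$. By Lemma \ref{lem:moment}, \eqref{eq:flows} and \eqref{eq:genus},
\[ \dim L\le\dim\Fl(\Gamma)\le b+\sum_i(g_i-1)=r. \]
Suppose that equality holds. Then all ends have weight one, all $C_v$ are rational, and every flow is a flow of moments. By stability every vertex has valence at least three.

We construct flows by the following remark. If a linear function on $\R^2$ increases strictly along an edge, then by balancing the edge continues to a path to infinity along which the function increases strictly. Call this an \emph{escape path}. A path from infinity to infinity carries a unit flow.

Moments vanish on contracted edges, so all flows do. In particular the contracted edges contain no cycle. If they formed a nonempty forest, we could join two leaves of one of its trees and continue from both by escape paths. This would give a flow which is nonzero on a contracted edge. So no edge is contracted.

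Let $p\in\tau_f$, and let the points of $h^{-1}(p)$ have valences $k_1,k_2,\dots$, where an interior point of an edge has valence $2$. Escape paths starting at $h^{-1}(p)$ never return to it. Hence every flow defined near $h^{-1}(p)$ extends to $\Gamma$. These local flows form a space of dimension $\sum(k_j-1)$. But moments near $h^{-1}(p)$ depend only on $\xi_p$. Therefore
\[ \sum_j(k_j-1)\le 2\ \text{ if $p$ is a vertex of $\tau_f$},\qquad \sum_j(k_j-1)\le1\ \text{ otherwise}. \]
So each edge of $\tau_f$ is covered once, and over each vertex there is either one trivalent vertex or a crossing of two edges. As the ends have weight one, all the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By (S) there is a $\delta$-nodal $f$ with $\Val f=\w$. Apply Proposition \ref{prop:rank}.
\end{proof}

\section{Intermediate parameter spaces}

From now on $\nu$ is as in Theorem \ref{thm:C}, $(\Gamma,h)$ is the resolution of $\tau_\nu$, and $E$ is its set of bounded edges, each with a fixed orientation.

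\subsection{The space $\V$}
\begin{defn}[\cite{Yang}]\label{def:V}
Let $\V$ be the set of $f\in U$ whose truncations to the cells of $\D_\nu$ are as follows.
\begin{itemize}
\item On a triangle, the truncation defines a rational curve which meets the toric boundary in exactly three points and is unibranch at each.
\item On a parallelogram, it is a monomial times a product of powers of two binomials, whose Newton segments are primitive and parallel to the sides.
\end{itemize}
\end{defn}
A lattice point of a parallelogram is \emph{special} if it does not differ from a vertex by an integral combination of the primitive side vectors. Let $\A$ be the set of non-special lattice points of $\D$, and let $\T_\A\subset\Pro_\D$ be the torus of polynomials with support exactly $\A$.

For a vertex $v$ of $\Gamma$ with outgoing slopes $m_1,m_2,m_3$, define
\[ \theta_v:\Pro^1\setminus\{0,1,\infty\}\to T,\qquad \theta_v(s)=s^{-m_1}(1-s)^{-m_2}. \]

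\begin{lem}\label{lem:triangle}\leavevmode
\begin{enumerate}
\item The map $\theta_v$ is an immersion, birational onto a nodal curve.
\item The equation of this curve has a nonzero coefficient at every lattice point of the triangle dual to $v$.
\item The curves allowed on this triangle in Definition \ref{def:V} are the images of the maps $z\theta_v$, $z\in T$. The coordinates of $z$ are constant multiples of Laurent monomials in the coefficients.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The vector $d\log\theta_v/ds=-m_1/s+m_2/(1-s)$ is nonzero, and its direction determines $s$. The point $\theta_v(s)$ determines $|s|$ and $|1-s|$, hence $s$ up to complex conjugation. So at most two branches pass through a point, and they are transversal.

(2) The isogeny $(X,Y)\mapsto X^{-m_1}Y^{-m_2}$ identifies the characters of $T$ with a sublattice $M\subset\Z^2$, of index $d$ say. It maps the line $X+Y=1$ birationally onto our curve. So the equation is the norm of $1-X-Y$, namely $\det(1-XP_1-YP_2)$, where $P_1,P_2$ are the permutation matrices of the translations of $\Z^2/M$ by $(1,0)$ and $(0,1)$. The Newton triangle has vertices $(0,0),(d,0),(0,d)$.

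Let $(i,j)\neq0$ be a point of $M$ in this triangle. A term $X^iY^j$ of the determinant comes from a permutation of $\Z^2/M$ in which $i$ elements take the step $(1,0)$, $j$ elements take the step $(0,1)$, and the others stay. The steps form disjoint simple closed curves on $\R^2/M$, and the term has sign $(-1)^c$ if there are $c$ curves. Their homology classes are nonzero and lie in the positive quadrant, so by disjointness they all equal one primitive vector of $M$. Thus $c$ is the divisibility of $(i,j)$ in $M$, and no cancellation occurs.

It remains to find one such permutation. Consider the homomorphism
\[ \chi:\Z^2/M\to\Z/d,\qquad \chi(k,l)=jk-il. \]
Its image contains $i$ and $j$, so $\chi^{-1}[0,i)$ and $\chi^{-1}[i,i+j)$ have $i$ and $j$ elements. Move the first set by $(1,0)$ and the second by $(0,1)$. They go onto $\chi^{-1}[j,i+j)$ and $\chi^{-1}[0,j)$, so this is a permutation.

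(3) The normalization of an allowed curve is a sphere with three punctures, on which the coordinates have the same divisors as those of $\theta_v$. Translation by $z$ multiplies the coefficient at $a$ by $z^{-a}$. Now use (2) and the fact that the lattice points of a lattice triangle generate $\Z^2$ affinely.
\end{proof}

\subsection{The covering $\W$}
At the three punctures use the local coordinates $s$, $1-s$, $1/s$. In the coordinate $s_e$ at the puncture $e$ we have $\theta_v=s_e^{-m_{v,e}}(\epsilon_{v,e}+O(s_e))$ for some $\epsilon_{v,e}\in T$. Let $T_e\subset T$ be the one-dimensional subtorus in the direction of $e$. Consider the torus
\[ \HH=(\C^*)^E\times\prod_{\text{vertices }v}T\times\prod_{\text{lines }e}T/T_e, \]
whose points we write as $(q,z)$ with $q\in(\C^*)^E$. Define a homomorphism $\Psi:\HH\to T^E$ and a point $\epsilon\in T^E$ by
\[ \Psi(q,z)_e=z_v^{-1}z_{v'}\,q_e^{m_{v,e}},\qquad \epsilon_e=\epsilon_{v,e}/\epsilon_{v',e}\qquad(e=vv'). \]
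Put $\W=\Psi^{-1}(\epsilon)$. The numbers $-\ell_e$, the points $h(v)$ and the positions of the lines form a cocharacter $\lambda$ of $\ker\Psi$. So $t^\lambda$ acts on $\W$.

\begin{lem}\label{lem:W}\leavevmode
\begin{enumerate}
\item $\Psi$ is surjective, $\dim\W=r$, and $\mu:L\to\Fl(\Gamma)$ is bijective.
\item $\V$ is a translate of a closed subgroup of $\T_\A$, and forgetting $q$ defines an unramified covering $\rho:\W\to\V$ of degree $N$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The real cocharacters of $\ker\Psi$ are the deformations of $h$ that preserve slopes. Crossings move with their edges, so this space is $L$. By Lemma \ref{lem:moment} and trivalence,
\[ \dim\ker\Psi\le\dim\Fl(\Gamma)=2\,\#\text{vertices}-|E|+\#\text{lines}=\dim\HH-\dim T^E. \]
The opposite inequality always holds, so we have equality, and (1) follows.

(2) The truncation of the equation of $z_v\theta_v$ to the side dual to $e$ is a power of a binomial with zero set $z_v\epsilon_{v,e}T_e$. An allowed polynomial on a parallelogram has the same binomial on opposite sides, and its two binomials determine it up to a scalar. So a point of $\V$ gives a point $z_v$ for each vertex and a coset $z_e$ for each line, with
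\begin{equation}\label{eq:coset}
z_v\epsilon_{v,e}T_e=z_{v'}\epsilon_{v',e}T_e\qquad(e=vv'\in E).
\end{equation}
Conversely, such a $z$ gives a polynomial on each cell, up to a scalar. Around a vertex of $\D_\nu$ these polynomials agree on common sides once their coefficients at that vertex are scaled to $1$. As $\D$ is simply connected, they glue to a unique point of $\V$.

By Lemma \ref{lem:triangle}, $\V\subset\T_\A$, and this bijection is monomial in both directions. The solutions of \eqref{eq:coset} form a coset, hence so does $\V$. Finally, the equation $\Psi(q,z)_e=\epsilon_e$ can be solved for $q_e$ exactly when \eqref{eq:coset} holds, and then it has $n_e$ simple solutions.
\end{proof}

\section{Tropical Severi Varieties}

\subsection{Gluing}
Let $\W^\circ$ be the part of $\W$ where all $|q_e|$ are less than a sufficiently small constant. Call an arc $w(t)\in\W(\K)$ \emph{convergent} if it has a limit $w(\infty)\in\W$. Then $t^\lambda w(t)\in\W^\circ$ for large $t$.

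\begin{prop}\label{prop:glue}
There is a holomorphic family over $\W^\circ$ of smooth punctured curves mapped to $T$, depending only on the subdivision $\D_\nu$, whose image cycles have Newton polygon $\D$. The resulting holomorphic map $F:\W^\circ\to\Pro_\D$ has the following properties.
\begin{enumerate}
\item Let $w(t)$ be convergent, with limit $(q,z)$. The curve over $t^\lambda w(t)$ has tropicalization $(\Gamma,h)$, with $\phi_v=z_v\theta_v$, and
\[ t^{-\nu}F(t^\lambda w(t))\longrightarrow\rho(w(\infty)). \]
\item The arc $F(t^\lambda w(t))$ determines the convergent arc $w(t)$.
\item Every $\delta$-nodal curve over $\K$ with concave hull $\nu$ equals $F(t^\lambda w(t))$ for some convergent arc $w(t)$.
\end{enumerate}
\end{prop}
\begin{proof}
A line $e$ contributes the component $z_eT_e$ and needs no gluing. Let $C_0$ be the stable curve made of three-pointed spheres $C_v$ according to the rest of $\Gamma$. For small $q\in\C^E$ let $C_q$ be obtained by replacing each node $ss'=0$ with the neck $ss'=q_e$. We use two standard facts \cite[Chapters X and XI]{ACG}.
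\begin{itemize}
\item This family is the universal deformation of the pointed curve $C_0$: every deformation is induced from it by a unique germ of a map.
\item The sections of the dualizing sheaf of $C_q$ with at most simple poles at the marked points form a holomorphic vector bundle over the base.
\end{itemize}
On $C_0$, residues identify these differentials with complex flows. Hence, for small $q$, so do the periods around the necks and punctures. The slopes form a flow with values in $\Z^2$. So there is a unique $\C^2$-valued differential $\eta$ with periods $-2\pi i\,m_{v,e}$, and it is holomorphic in $q$. For $q=0$ it restricts to $d\log\theta_v$ on $C_v$.

Consider the pair of pants in $C_q$ belonging to $v$, including its necks. On it the map $\Theta_v=\exp\int\eta$ is single-valued. We normalize it to agree with $\theta_v$ at a fixed base point. On the neck $e=vv'$ write $\eta=\sum a_{ij}s^is'^j\,ds/s$. The terms with $i=j$ add up to $-m_{v,e}\,ds/s$. The others have the holomorphic primitive $\sum a_{ij}s^is'^j/(i-j)$. Therefore
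\[ \Theta_v=s^{-m_{v,e}}u,\qquad \Theta_{v'}=s'^{\,m_{v,e}}u', \]
where $u,u'$ are holomorphic maps from the total space to $T$, with values $\epsilon_{v,e},\epsilon_{v',e}$ at the node of $C_0$. The first formula also holds at a puncture. The ratio $u/u'$ is constant on each neck, so it is a holomorphic function $\kappa_e(q)$, with $\kappa(0)=\epsilon$. Thus the maps $z_v\Theta_v$ glue to a map on the punctured curve $C_q$ if and only if
\begin{equation}\label{eq:glue}
\Psi(q,z)=\kappa(q).
\end{equation}

Since $\Psi$ is surjective, there is a holomorphic germ $\sigma:(\C^E,0)\to(\HH,1)$ with $\Psi(\sigma(q))=\epsilon/\kappa(q)$. Make the change of variables
\[ w=\sigma(q)\cdot(q,z). \]
By the inverse function theorem it is invertible for small $q$. It preserves the valuations and leading coefficients of arcs with $q\to0$, and it turns \eqref{eq:glue} into $\Psi(w)=\epsilon$. This gives the family over $\W^\circ$. The orders of the coordinates at the punctures show that the Newton polygon is $\D$.

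(1) Along the arc we have a stable family and a meromorphic map of the form \eqref{eq:normal}, with the stated $h$ and $\phi_v$. By (L) its equation has the weighted tropical curve $\tau_\nu$, hence concave hull $\nu$. By (L) again, its initial forms at the vertices of $\tau_\nu$ are the truncations of $\rho(w(\infty))$, up to scalars.

(2) The equation is reduced, because the unbounded edges of $\tau_\nu$ have weight one. So it determines the parameterized curve, which is its normalization. It therefore determines the stable model, and $h$ fixes the identification of the central fibre with $C_0$. Universality determines $q(t)$, and the map then determines $z(t)$.

(3) By Proposition \ref{prop:rank} the normalization $\phi$ has tropicalization $(\Gamma,h)$ and stable reduction $C_0$. So its stable model is $C_{q(t)}$, with $\Val\,q_e=-\ell_e$. By \eqref{eq:normal} the differential $d\log\phi$ has the periods that characterize $\eta$. Hence $\phi=z_v(t)\Theta_v$ on each pair of pants, with $\Val\,z_v=h(v)$, and \eqref{eq:glue} holds.
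\end{proof}

\begin{lem}\label{lem:nodal}
$F(\W^\circ)\subset\Sev$.
\end{lem}
\begin{proof}
We may replace $\nu$ by any concave function with the same subdivision. We choose it so that no crossing is the midpoint of a bounded edge $e$ of $\Gamma$. To see that this is possible, let $e'$ cross $e$, and extend $e'$ by two escape paths leading away from the straight line through $h(e)$. By Lemma \ref{lem:W}(1) the resulting flow comes from a deformation. This deformation fixes both endpoints of $e$ and moves $e'$. So a general $\nu$ will do.

Fix $w\in\W^\circ$, and let $\phi$ be the map over $\K$ given by the arc $t^\lambda w$. We claim that its image is nodal. It is an immersion because $\eta$ has no zero on $C_0$. The ends of $\Gamma$ have weight one and do not overlap, so the punctures go to distinct points of the toric boundary, transversally. By \eqref{eq:normal}, each other $\K$-point of the source lies over a point of $\Gamma$, whose image under $h$ is the valuation of $\phi$. So points with the same image lie over the same point of $\tau_\nu$.

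\emph{Points over a vertex $v$.} Here $t^{-h(v)}\phi$ converges to $z_v\theta_v$. By Lemma \ref{lem:triangle}(1) there are at most two branches, and they are transversal.

\emph{Points over one interior point of an edge $e$ of $\Gamma$.} Choose coordinates $x,y$ on $T$ with $m_{v,e}=(-n_e,0)$. After a translation, and after multiplying $s$ by a unit, we have $x=s^{n_e}$. So $\phi$ is injective over an unbounded edge. On a neck we have
\[ \log y=\gamma(t)+sA(s,t)+s'A'(s',t), \]
with $A,A'$ holomorphic at $(0,\infty)$. Their values $a,a'$ there are nonzero. Indeed, if $e$ is the puncture $0$ of $C_v$, then $y\circ\theta_v$ is a nonzero power of $1-s$. Two points with the same image have coordinates $s$ and $\zeta s$, where $\zeta^{n_e}=1\neq\zeta$ and $s,s'\to0$. Equality of $y$ gives
\[ (1-\zeta)s\,(a+o(1))+(1-\zeta^{-1})s'(a'+o(1))=0,\qquad\text{so}\qquad \frac{a's'}{as}\to\zeta. \]
Thus $s$ determines $\zeta$, and there are only two branches. On them $d\log y/d\log s$ equals $as(1-\zeta+o(1))$ and $as(\zeta-1+o(1))$, so they are transversal. Moreover $\Val\,s=\Val\,s'$, so this happens only over the midpoint of $e$.

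\emph{Points over a crossing.} By the choice of $\nu$, each of the two edges contributes at most one branch. The logarithmic tangent directions tend to the two slopes, which are independent.

This proves the claim. Hence $F$ takes nodal values near $t^\lambda w$ for large real $t$, and these points lie in the component of $\W^\circ$ containing $w$. The normalizations have genera $b_1(\Gamma_i)$. By \eqref{eq:flows} and Lemma \ref{lem:W}(1) they satisfy \eqref{eq:genus}, so there are $\delta$ nodes. Thus $F$ maps a nonempty open subset of each component of the manifold $\W^\circ$ into $\Sev$. The identity theorem finishes the proof.
\end{proof}

\subsection{Initial schemes of Severi varieties}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Work in the chart of $\Pro_\D$ where the coefficient at a fixed vertex of $\D$ is $1$. The map $t^{-\nu}F(t^\lambda w)$ is holomorphic for $w$ in a relatively compact open subset of $\W$ and $|t|$ large. For each $w$ it tends to $\rho(w)$, so its Laurent expansion has no positive powers of $t$. Therefore
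\[ G(w,1/t)=\bigl(t^{-\nu}F(t^\lambda w),\,1/t\bigr) \]
extends holomorphically across $\W\times\{0\}$, with $G(w,0)=(\rho(w),0)$. It is an immersion there because $\rho$ is unramified. It takes values in $\X_\nu$ by Lemma \ref{lem:nodal}.

Let $c\in U$. Each point of $\rho^{-1}(c)$ gives, through $G$, a smooth germ in $\X_\nu$ at $(c,0)$ on which $1/t$ vanishes exactly along $\V$, to first order. There are $N$ such germs if $c\in\V$, and none otherwise. They are distinct by Proposition \ref{prop:glue}(2).

These germs cover $\X_\nu$ near $(c,0)$. Otherwise (S) would give a $\delta$-nodal $f$ with $t^{-\nu}f\to c$ whose arc lies in none of them. Since $c\in U$, the concave hull of $f$ is $\nu$, and this contradicts Proposition \ref{prop:glue}(1) and (3).

So the flat limit has support $\V$ in $U$. Its multiplicity is the sum of the orders of $1/t$ on the branches of $\X_\nu$, which is $N$.
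\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\nu$ be the concave hull of $\w$. By Theorem \ref{thm:A} we may apply Theorem \ref{thm:C} to it. There are no special points, so $\V\subset\T_\D$. Take $f\in\Sev(\K)$ with $\Val f=\w$. The limit of $t^{-\nu}f$ lies in $U$, hence in $\V\subset\T_\D$, and so $\w=\nu$. Thus $\ini_\w\Sev$ has support $\V$. By Lemma \ref{lem:W} this is a union of $l(\V)$ translates of a subtorus, and each has multiplicity $N$.
\end{proof}

\subsection{Non-primitive parallelograms}
Let $\pi$ be the projection that forgets the special coefficients. Let $\Omega(\nu)$ be the set of points of $\Tr(\Sev)$ with concave hull $\nu$.

\begin{cor}\label{cor:sum}
Suppose that $\Omega(\nu)$ is finite and consists of regular points; this holds for all $\nu$ outside finitely many hyperplanes of $L$. Then for $\w\in\Omega(\nu)$ the map $\pi$ sends each component of $\ini_\w\Sev$ onto a component of $\V$, with a finite degree $d(\w)$, and
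\[ \sum_{\w\in\Omega(\nu)}d(\w)\,\boldsymbol m(\w)=l(\V)\cdot N. \]
In particular $\boldsymbol m(\w)=l(\V)N$ if $\Omega(\nu)=\{\w\}$ and $\pi$ is injective on $\ini_\w\Sev$.
\end{cor}
\begin{proof}
If $f\in\Sev(\K)$ has valuation $\w\in\Omega(\nu)$, then $t^{-\nu}f$ tends to a point of $\V$. Hence $\w=\nu$ on $\A$, $\w<\nu$ off $\A$, and $\pi(\ini_\w\Sev)\subset\V$. So $\Omega(\nu)$ is open in a fibre of the linear projection $\Tr(\Sev)\to\R^\A/\R$. The hypothesis holds whenever $\nu$ avoids those images of cones that have dimension less than $r$. Under the hypothesis the linear projection is injective near each $\w\in\Omega(\nu)$. So $\pi$ is finite on the $r$-dimensional subtorus whose translates make up $\ini_\w\Sev$.

Choose a homomorphism $\beta:\T_\A\to(\C^*)^r$ of finite degree $k$ on each component of $\V$, and a general $\gamma\in(\C^*)^r$. We count the $f\in\Sev(\K)$ with concave hull $\nu$ and $\beta\pi(t^{-\nu}f)=\gamma$. As $\gamma$ is general, these solutions are simple and lie in $\T_\D(\K)$. By conservation of number, a solution on a flat limit deforms to as many solutions as the multiplicity of its component. In $\X_\nu$ this gives $k\,l(\V)N$ solutions. In $\X_\w$ it gives $k\,d(\w)\boldsymbol m(\w)$ solutions of valuation $\w$.
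\end{proof}

The subdivision alone does not determine the weight of a regular point, because the leading terms of a special coefficient can cancel.

\begin{eg}\label{eg:counter}
Let $\D(n)$ be the Newton triangle of plane curves of degree $n$. Let $\D_0\subset\D(4)$ be the triangle with vertices $(0,0),(3,1),(1,2)$. Its sides are primitive. The polynomial
\[ P_0=1+xy(x^2-5x+5)+xy^2 \]
has discriminant $x(x-4)(x^2-3x+1)^2$ in $y$. So it defines a rational curve, as in Lemma \ref{lem:triangle}.

Extend $\D_0$ by unimodular triangles to a regular subdivision of $\D(4)$, adding the ten other lattice points one at a time with rapidly decreasing values. This subdivision has rank $12=\dim\Sev(\D(4),2)$. Its edges are primitive, and its space $\V\cong T\times(\C^*)^{10}$ is connected.

Take two general rational concave functions $\nu_1,\nu_2$ which induce it and vanish on $\D_0$. Then subtract $\varepsilon j$ from $\nu_2(i,j)$, for a small rational $\varepsilon>0$. This moves $\tau_{\nu_2}$ up by $\varepsilon$. Since $\D_0$ has no horizontal side, the vertical edges of both curves are in general position. So the two curves cross transversally, away from their vertices. Their union is dual to a simple nodal subdivision $S$ of $\D(8)$, which has $\D_0$ and $\D_0+(1,2)$ among its cells. Its rank is $24$, the dimension of $\Sev=\Sev(\D(8),20)$. The space $\W$ is a product over the components of $\Gamma$, so $l(\V)=N=1$ for $S$. By Corollary \ref{cor:sum}, some regular point with subdivision $S$ has weight $1$. We now find one of larger weight.

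Let $\zeta\in\C^*$. By Theorem \ref{thm:C} there are $P,P'\in\Sev(\D(4),2)(\K)$ with valuations $\nu_1,\nu_2$, whose initial forms on $\D_0$ are $P_0(x,y)$ and $P_0(\zeta x,y)$. Their product lies in $\Sev(\K)$, as $2+2+16=20$. After translating $P'$ by a general element of $T(\K)$ that tends to $1$, all coefficients of $PP'$ are nonzero. Up to terms of smaller valuation, the coefficient of $x^4y^2$ is
\begin{equation}\label{eq:three}
P_{11}P'_{31}+P_{21}P'_{21}+P_{31}P'_{11}=\bigl(5\zeta(\zeta^2+5\zeta+1)+o(1)\bigr)\,t^{-\varepsilon}.
\end{equation}
Choose $\zeta$ with $\zeta^2+5\zeta+1=0$. Then $\w_0=\Val(PP')$ has $\w_0(4,2)<-\varepsilon$.

Let $\w$ be a rational regular point of $\Tr(\Sev)$ close to $\w_0$. Its subdivision refines $S$. A proper refinement would have larger rank, so $\D_\w=S$ by Theorem \ref{thm:A}. Let $c\in\ini_\w\Sev$, and lift it by (S) to a nodal curve of valuation $\w$. By Proposition \ref{prop:rank} this curve is again a product of two quartics. Their valuations are close to $\nu_1$ and $\nu_2$, and their initial forms on $\D_0$ define translates of the curve $P_0=0$.

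The three products in \eqref{eq:three} now have valuations close to $-\varepsilon$, and so larger than $\w(4,2)$ and than those of the omitted terms. Hence their leading terms must cancel. The three valuations are in arithmetic progression, so they are equal. The cancellation then says that the ratio of the two translations in $x$, which is $c_{43}c_{21}/(c_{33}c_{31})$, is a root of $\zeta^2+5\zeta+1$.

So this monomial takes only the values $(-5\pm\sqrt{21})/2$ on $\ini_\w\Sev$. It takes both, because $\ini_\w\Sev$ is defined over $\Q$. Thus $\ini_\w\Sev$ has at least two components. An integral multiple of $\w$ is therefore a regular point of maximal rank with
\[ \boldsymbol m(\w)\ge2>1=l(\V)\cdot N. \]
\end{eg}

\begin{thebibliography}{99}
\bibitem{ACG} E.~Arbarello, M.~Cornalba, P.~Griffiths, \emph{Geometry of algebraic curves, II}, Grundlehren Math. Wiss. 268, Springer, 2011.
\bibitem{Blo} T.~Blomme, \emph{A tropical computation of refined toric invariants}, arXiv:2001.09305.
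\bibitem{Katz} E.~Katz, \emph{Tropical invariants from the secondary fan}, arXiv:math/0604290.
\bibitem{KO} R.~Kenyon, A.~Okounkov, \emph{Planar dimers and Harnack curves}, Duke Math. J. 131 (2006).
\bibitem{KOS} R.~Kenyon, A.~Okounkov, S.~Sheffield, \emph{Dimers and amoebae}, Ann. of Math. 163 (2006).
\bibitem{Lang} L.~Lang, \emph{Harmonic tropical morphisms and approximation}, arXiv:1501.07121.
\bibitem{LWW} N.~Loehr, G.~Warrington, H.~Wilf, \emph{The combinatorics of a three-line circulant determinant}, arXiv:math/0312350.
\bibitem{MS} D.~Maclagan, B.~Sturmfels, \emph{Introduction to tropical geometry}, Grad. Stud. Math. 161, Amer. Math. Soc., 2015.
\bibitem{Mik} G.~Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\R^2$}, J. Amer. Math. Soc. 18 (2005).
\bibitem{MB} \'A.~Mu\~niz-Brea, \emph{Dimensionality of tropical Chow groups}, arXiv:2408.12417.
\bibitem{Nis} T.~Nishinou, \emph{Correspondence theorems for tropical curves I}, arXiv:0912.5090.
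\bibitem{NS} T.~Nishinou, B.~Siebert, \emph{Toric degenerations of toric varieties and tropical curves}, Duke Math. J. 135 (2006).
\bibitem{SS} N.~Sheridan, I.~Smith, \emph{Lagrangian cobordism and tropical curves}, J. Reine Angew. Math. 774 (2021).
\bibitem{Shu} E.~Shustin, \emph{A tropical approach to enumerative geometry}, St. Petersburg Math. J. 17 (2006).
\bibitem{Tyo} I.~Tyomkin, \emph{Tropical geometry and correspondence theorems via toric stacks}, Math. Ann. 353 (2012), arXiv:1001.1554.
\bibitem{Yang} J.~J.~Yang, \emph{Tropical Severi varieties}, Port. Math. 70 (2013), 59--91, arXiv:1108.5839.
\bibitem{Yang2} J.~J.~Yang, \emph{Secondary fans and tropical Severi varieties}, arXiv:1307.2879.
\end{thebibliography}
\end{document}
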